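\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{Bundles with bounded Reinhardt fiber: a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{crl}[lem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\section{Introduction and notations}

A Stein manifold $F$ belongs to the class $\cS$ if every locally trivial holomorphic bundle with fiber $F$ and Stein base has a Stein total space. Serre \cite{Ser1} asked whether all Stein manifolds have this property. Open Riemann surfaces do (Mok \cite{Mok}), and so do bounded Stein domains with zero first Betti number (Siu \cite{Siu}). However, Skoda \cite{Sko} showed that $\C^2\notin\cS$, and C\oe ur\'e and L\oe b \cite{CL} found a bounded Stein Reinhardt domain of $(\C^*)^2$ outside $\cS$.

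The bounded Reinhardt domains that belong to $\cS$ were determined by Pflug and Zwonek \cite{PZ} in $\C^2$, and by Oeljeklaus and Zaffran \cite{OZ} in $\C^2$ and $\C^3$. The criterion of \cite{OZ} is a condition on eigenvalues, and its authors asked whether it holds in $\C^n$. Zaffran \cite{Zaf} proved it for domains of $(\C^*)^n$, leaving open the case of domains that meet a coordinate hyperplane.

The purpose of this note is to give a short proof of the theorem of Oeljeklaus and Zaffran. The proof does not distinguish cases according to the dimension, the hyperplanes met or the type of the matrices. Hence it also answers their question.

\medskip
\emph{Throughout, $D\subset\C^n$ is a bounded Stein Reinhardt domain. Bundles are holomorphic and locally trivial, with connected base. We write ``psh'' for plurisubharmonic. A continuous function is strictly psh if it is locally the sum of a psh function and a smooth function with positive definite Levi form.}

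\medskip
After permuting and rescaling the coordinates, we may assume that $z_1,\dots,z_r$ have no zero on $D$, that each of $z_{r+1},\dots,z_n$ has one, and that $p=(1,\dots,1)\in D$. Here $0\le r\le n$. Fix $R>0$ with $\log|z_j|<R$ on $D$ for all $j$. We write
$$\log|z|=(\log|z_1|,\dots,\log|z_n|),\qquad L(z)=(\log|z_1|,\dots,\log|z_r|),$$
$$\Omega=\{\log|z| : z\in D\cap(\C^*)^n\}\subset\R^n .$$
The map $L$ is pluriharmonic on all of $D$.

Let $\Aut_0(D)$ be the identity component of the Lie group $\Aut(D)$. Let $\Aut_{alg}(D)$ be the subgroup of those $g$ whose components have the form
$$g_i(z)=\alpha_i z_1^{a_{i1}}\cdots z_n^{a_{in}},\qquad \alpha_i\in\C^*,\quad A_g=(a_{ij})\in GL_n(\Z).$$
Such a $g$ acts on $\Omega$ by the affine map $T_g(x)=A_gx+\log|\alpha|$. As in \cite{OZ}, we put $\A(D)=\{A_g: g\in\Aut_{alg}(D)\}$. For a set $\A$ of matrices, $\Spec\A$ is the set of all their complex eigenvalues, and $S^1$ is the unit circle.

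\medskip
Besides textbook properties of convex, harmonic and psh functions, we use the following five classical results.
\begin{itemize}
\item[(A)] The open set $\Omega$ is convex. For $j>r$, the domain $D$ is stable under multiplication of $z_j$ by any number of modulus $\le1$ (\cite[Chapter 1]{JP}).
\item[(B)] A bundle $E\to B$ with fiber a bounded domain $D$ is flat (\cite{Kaup}, \cite{Roy}). That is, $E=(\tilde B\times D)/\pi_1(B)$ for a homomorphism $\sigma:\pi_1(B)\to\Aut(D)$. Thus $E$ has locally constant transition functions with values in the \emph{structural group} $G=\sigma(\pi_1(B))$.
\item[(C)] $\Aut(D)=\Aut_{alg}(D)\cdot\Aut_0(D)$ (\cite{Shim}, \cite{Kru}).
\item[(D)] A complex manifold is Stein if and only if it has a continuous strictly psh exhaustion (Grauert's theorem, in the form given by Narasimhan \cite{Nar}).
\item[(E)] A group of unipotent matrices over a field is triangular in a suitable basis (Kolchin's theorem, \cite[Part I, Chapter V]{Ser2}).
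\end{itemize}

For a bundle as in (B), let $\A(E)$ be the set of the $A_g$ with $g$ in $\Aut_{alg}(D)\cap(G\cdot\Aut_0(D))$. For $m>0$ and $g\in\Aut(D)$, put
$$S_m=\{w\in\C:|\im w|<m/(4\pi)\},\qquad E_m(g)=(S_m\times D)/\Z,$$
where the action is generated by $(w,z)\mapsto(w+1,g(z))$. This is the bundle with monodromy $g$ over the annulus $S_m/\Z\simeq\{1<|\zeta|<e^m\}$.

\medskip
Here are the results. They hold for every $n\geq1$.

\begin{thm}\label{main}
A bounded Stein Reinhardt domain $D\subset\C^n$ is in $\cS$ exactly when $\Spec\A(D)\subset S^1$.
\end{thm}

Each implication comes from a statement about a single bundle.

\begin{thm}\label{notStein}
Let $g\in\Aut_{alg}(D)$, let $\rho$ be the spectral radius of $A_g$, and suppose that $m\log\rho>2\pi^2$. If a bundle $E\to B$ pulls back to $E_m(g)$ under some holomorphic map $S_m/\Z\to B$, then $E$ is not Stein.
\end{thm}

\begin{thm}\label{Stein}
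Every bundle $E$ with fiber $D$, Stein base and $\Spec\A(E)\subset S^1$ is Stein.
\end{thm}

These statements extend Theorems 1, 2 and 3 of \cite{OZ} (we follow the numbering of the arXiv version). For $D\subset(\C^*)^n$, the non-Steinness of $E_m(g)$ and the sharpness of the constant $2\pi^2$ are due to Zaffran \cite{Zaf}. We also recover the explicit form that the criterion takes in \cite{OZ}.

\begin{crl}\label{explicit}
For $n=2$, we have $D\notin\cS$ if and only if some $A\in\A(D)$ has spectrum $\{\lambda,1/\lambda\}$ with $\lambda\in\R\setminus\{\pm1\}$. For $n=3$, we have $D\notin\cS$ if and only if some $A\in\A(D)$ has three distinct real eigenvalues. (This includes the spectra $\{1,\lambda,1/\lambda\}$ with $\lambda\in\R\setminus\{\pm1\}$.)
\end{crl}

\medskip\noindent
\textbf{Comparison with earlier proofs}

\smallskip
\textbf{For Theorem \ref{notStein}.} We use analytic discs with boundaries in a fixed compact set, an idea of \cite{CL} that was taken up in \cite{PZ} and \cite{OZ}. In those papers the discs are built over an orbit $t\mapsto A^tx$ contained in $\Omega$, and finding that orbit requires a study of the eigenvalues and of the shape of $\Omega$. A broken line serves just as well, and convexity provides one. The estimate on long rectangles is of the kind used in \cite{Zaf}, where it is credited to Baernstein and Kovalev. Since we apply it directly to the discs, the Laurent expansions, Jordan forms and recurrence lemma of \cite{Zaf} are not needed.

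\smallskip
\textbf{For Theorem \ref{Stein}.} The proof in \cite{OZ} passes through quotient bundles and relies on theorems of Heinzner, Matsushima--Morimoto, Docquier--Grauert, Mok and Siu. For domains that meet some but not all coordinate hyperplanes, both \cite{OZ} and \cite{PZ} go through Shimizu's normal forms and his formulas for $\Aut_0(D)$. We use neither these descriptions nor any earlier result on the Serre problem. Instead we write down an exhaustion of $E$.

Our tool is Lemma \ref{glue} below, a variant of Stehl\'e's criterion \cite{Steh}; his criterion and his gluing by maxima correspond to the case of a single function $u_0$. The triangular form plays the role of the induction on the dimension in \cite{OZ}. Lemma \ref{v} is modelled on the invariant spaces of holomorphic functions of \cite{Hir}, \cite{Sib} and \cite{Siu}. In particular, the idea of making such a space large enough to contain logarithms is Siu's.

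\medskip
Two auxiliary results will be used. They are proved in section \ref{postponed}, together with Corollary \ref{explicit}.

\begin{lem}\label{M}
There is a homomorphism $g\mapsto M_g$ from $\Aut(D)$ to $GL_r(\Z)$, trivial on $\Aut_0(D)$, with the following properties.
\begin{itemize}
\item[(a)] $L\circ g=M_gL+\re f_g$ for some holomorphic map $f_g:D\to\C^r$.
\item[(b)] If $g\in\Aut_{alg}(D)$, then $A_g=\left[\begin{smallmatrix}M_g&0\\ *&P\end{smallmatrix}\right]$ with $P$ a permutation matrix.
\end{itemize}
\end{lem}

\begin{lem}\label{glue}
Let $E$ be a flat bundle with Stein base, fiber $D$ and structural group $G$. Let $u_0,\dots,u_r\ge0$ be continuous psh functions on $D$, with $u_r$ a strictly psh exhaustion, and put $u_{-1}=0$. Suppose that for each $g\in G$ there is $C>0$ such that
\begin{equation}\label{tri}
u_k\circ g\le u_k+Ce^{u_{k-1}}\qquad(0\le k\le r).
\end{equation}
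Then $E$ is Stein.
\end{lem}

\section{Proof of Theorem \ref{notStein} and of the ``only if'' part of Theorem \ref{main}}

If some $A_g$ has an eigenvalue outside $S^1$, then its spectral radius exceeds $1$, because $|\det A_g|=1$. Theorem \ref{notStein} then shows that $E_m(g)$ is not Stein for large $m$, so $D\notin\cS$. It therefore suffices to prove Theorem \ref{notStein}.

Suppose that $E$ is Stein. A continuous psh exhaustion of $E$ pulls back to a continuous psh function $\Phi$ on $S_m\times D$ such that
$$\Phi(w+1,g(z))=\Phi(w,z)$$
and $\Phi(1,\cdot)$ is an exhaustion of $D$. Choose $\eps$ with $2\pi^2/m<\eps<\log\rho$. Then $S_m$ contains the closed rectangles
$$Q_N=\{s+it:\ 0\le s\le N,\ |t|\le\pi/(2\eps)\},\qquad N=2,3,\dots$$

\subsection{The discs}
Fix $x\in\Omega$. Let $\gamma:[0,\infty)\to\R^n$ be the broken line that is affine on each $[k,k+1]$ and has $\gamma(k)=T_g^k(x)$ for $k=0,1,\dots$ It lies in the convex set $\Omega$ and satisfies $\gamma(s+1)=T_g(\gamma(s))$. So the set
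$$Y=\{(s+it,z):\ s\ge0,\ |t|\le\pi/(2\eps),\ \log|z|=\gamma(s)\}$$
is covered by the $\Z$-translates of its compact part $\{s\le1\}$. Hence $\Phi\le c$ on $Y$ for some constant $c$.

Let $H_N:Q_N\to\R^n$ solve the Dirichlet problem with boundary values $\gamma(\re w)$. By the maximum principle, $H_N$ takes its values in the convex hull of $\gamma([0,N])$, a compact subset of $\Omega$. Taking harmonic conjugates and exponentiating, we get a holomorphic map $\varphi_N$ from the interior of $Q_N$ to a compact subset of $D$, with $\log|\varphi_N|=H_N$.

As $w$ tends to $\partial Q_N$, all cluster points of $(w,\varphi_N(w))$ lie in $Y$. So the subharmonic function $\Phi(w,\varphi_N(w))$ is at most $c$. In particular $\Phi(1,\varphi_N(1))\le c$: \emph{the points $\varphi_N(1)$ stay in a compact subset of $D$ independent of $N$.}

\subsection{The growth estimate}
Fix $j\le r$ and put $h_N=R-(H_N)_j$. This function is positive on $Q_N$, harmonic inside, and equal to the constant $R-\gamma_j(N)$ on the right side. The harmonic function $\sinh(\eps s)\cos(\eps t)/\sinh(\eps N)$ is at most $1$ on that side and vanishes on the other three. By the maximum principle,
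$$h_N(1)\ \ge\ \big(R-\gamma_j(N)\big)\frac{\sinh\eps}{\sinh(\eps N)}\ >\ 0.$$
The left-hand side is $R-\log|z_j|$ evaluated at $\varphi_N(1)$. It is bounded independently of $N$, since $z_j$ has no zero on $D$.

Thus, for each $x\in\Omega$, the first $r$ coordinates of $T_g^N(x)$ are $O(e^{\eps N})$. The same then holds for $A_g^N(x-y)=T_g^N(x)-T_g^N(y)$, for all $x,y\in\Omega$. As $\Omega$ is open, Lemma \ref{M}(b) gives $\|M_g^N\|=O(e^{\eps N})$, and therefore $\rho\le e^\eps$. This contradicts the choice of $\eps$. \qed

\section{Proof of Theorem \ref{Stein} and of the ``if'' part of Theorem \ref{main}}

Since $\A(E)\subset\A(D)$, it suffices to prove Theorem \ref{Stein}. Say that a real function $u$ on $D$ has \emph{bounded distortion} if $\sup_D(u\circ g-u)<\infty$ for each $g\in\Aut(D)$. We construct two such functions. The first controls the terms $f_g$ of Lemma \ref{M}. The second tends to infinity at the boundary of $D$ in $X=(\C^*)^r\times\C^{n-r}$.

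\subsection{Two functions with bounded distortion}

\begin{lem}\label{v}
There is a continuous psh function $v\ge0$ on $D$, with bounded distortion, such that $fe^{-v}$ is bounded whenever $f$ is holomorphic on $D$ and $|\re f|$ has a pluriharmonic majorant.
\end{lem}

\begin{proof}
Let $\F$ be the set of holomorphic functions $f$ on $D$ such that $|f(p)|\le1$ and $|\re f|\le h$ for some pluriharmonic $h$ with $h(p)\le1$. By Harnack's inequality these functions $h$, and so the functions $\re f$, are locally uniformly bounded. By the gradient estimate for harmonic functions and the Cauchy--Riemann equations, so are the differentials $df$. Thus $\F$ is equicontinuous and locally uniformly bounded. Since $1\in\F$, the function
$$v=\log\sup_{f\in\F}|f|$$
is nonnegative, continuous and psh. Every $f$ as in the statement has a positive multiple in $\F$, so $fe^{-v}$ is bounded.

Given $g\in\Aut(D)$, let $C$ be an upper bound for $|f(g(p))|$ and $h(g(p))$ over all the pairs $(f,h)$ above. Then $C^{-1}f\circ g\in\F$ for all $f\in\F$. Hence $v\circ g\le v+\log C$.
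\end{proof}

\begin{lem}\label{mu}
There is a continuous psh function $\mu\ge0$ on $X$ such that $D=\{\mu<1\}$ and $-\log(1-\mu)$ has bounded distortion.
\end{lem}

\begin{proof}
We take the Minkowski gauge of $\Omega$. Since $\Omega$ is an open neighborhood of $0$, the set $K=\{a\in\R^n:\langle a,x\rangle\le1\text{ for all }x\in\Omega\}$ is compact. It contains $0$, and by (A) its points satisfy $a_j\ge0$ for $j>r$. With the convention $0\log0=0$, put
$$\mu(z)=\max_{a\in K}\ \sum_{j=1}^n a_j\log|z_j|\qquad(z\in X).$$
The sum is upper semicontinuous in $(a,z)$, so $\mu$ is upper semicontinuous. For fixed $a$ it is psh, and continuous with values in $[-\infty,\infty)$, so $\mu$ is also lower semicontinuous. Hence $\mu$ is continuous, psh and nonnegative. By Hahn--Banach, for $z\in(\C^*)^n$ and $t>0$,
\begin{equation}\label{gauge}
\mu(z)<t\iff t^{-1}\log|z|\in\Omega .
\end{equation}
Thus $D$ and $\{\mu<1\}$ have the same intersection with $(\C^*)^n$. Both sets are open and stable under replacing any $z_j$, $j>r$, by $0$. So they are equal.

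Let $g\in\Aut(D)$, and for $x\in\Omega$ put $\nu(x)=\max\{\mu(g(z)):\log|z|=x\}$. Then $\nu<1$. Moreover $\nu$ is convex, being the maximum of a psh function over the tori $\log|z|=x$. Take $z\in D\cap(\C^*)^n$, $x=\log|z|$ and $\mu(z)<t<1$. By \eqref{gauge} we have $x/t\in\Omega$, so
$$\mu(g(z))\le\nu(x)\le t\,\nu(x/t)+(1-t)\nu(0)\le t+(1-t)\nu(0).$$
Letting $t\to\mu(z)$, we obtain $1-\mu(g(z))\ge(1-\nu(0))(1-\mu(z))$. By continuity this holds on all of $D$, which proves the last claim.
\end{proof}

\subsection{Reduction to triangular matrices}
Let $E\to B$ be as in Theorem \ref{Stein}. By (C) and Lemma \ref{M}, the eigenvalues of $M_g$ lie in $S^1$ for every $g\in G$.

Steinness passes up and down finite unramified coverings: in (D), pull the exhaustion back, or sum it over the fibers. Replacing $\pi_1(B)$ by a subgroup of finite index, we may therefore assume that $M_g\equiv I \pmod{2r+1}$ for all $g\in G$. The trace of $M_g$ then lies in $[-r,r]$ and is congruent to $r$ modulo $2r+1$. So it equals $r$, and all eigenvalues of $M_g$ are $1$.

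By (E) and Lemma \ref{M}(a), the components $\ell_1,\dots,\ell_r$ of $L$ in a suitable basis of $\R^r$ satisfy, for each $g\in G$,
\begin{equation}\label{ell}
\ell_i\circ g=\ell_i+\sum_{j<i}c_{ij}\ell_j+\re f_i ,
\end{equation}
with real constants $c_{ij}$ and holomorphic functions $f_i$ that depend on $g$.

\subsection{The exhaustion}
For $0\le k\le r$, define on $D$
$$u_k=\|z\|^2+v-\log(1-\mu)+|\ell_1|+\dots+|\ell_k| .$$
All the terms are nonnegative, continuous and psh, and the first is strictly psh. On a sublevel set of $u_r$, both $z$ and $L$ are bounded and $\mu$ stays away from $1$. Such a set is therefore contained in a compact subset of $\{z\in X:\mu(z)<1\}=D$. So $u_r$ is an exhaustion.

It remains to check \eqref{tri} for $g\in G$. For $k=0$ it says that $u_0\circ g-u_0$ is bounded above, which follows from Lemmas \ref{v} and \ref{mu} and the boundedness of $D$.

Let $k\ge1$. By \eqref{ell}, $\re f_i$ is a linear combination of the functions $\log|z_j|$ and $\log|g_j|$ with $j\le r$. Each of these functions $h$ is pluriharmonic and less than $R$, so $|h|\le 2R-h$. Hence $|\re f_i|$ has a pluriharmonic majorant, and $f_ie^{-v}$ is bounded by Lemma \ref{v}. Now \eqref{ell} and the case $k=0$ give, for some constant $C$,
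$$u_k\circ g-u_k\le C\big(1+|\ell_1|+\dots+|\ell_{k-1}|+e^v\big)\le 2Ce^{u_{k-1}} .$$
By Lemma \ref{glue}, $E$ is Stein. \qed

\section{Postponed proofs}\label{postponed}

\noindent\textbf{Lemma \ref{M}:}
\begin{proof}
By (A), $D$ deformation retracts onto its slice $z_{r+1}=\dots=z_n=0$. This slice is the product of $(S^1)^r$ and a convex set, the projection of $\Omega$ to $\R^r$. So the winding numbers of $z_1,\dots,z_r$ identify $H_1(D,\Z)$ with $\Z^r$. Let $M_g=(m_{ij})$ be the matrix of $g$ acting on this group. This defines a homomorphism, which is trivial on $\Aut_0(D)$ by homotopy invariance.

(a) For $i\le r$, the nowhere vanishing function $g_i/\prod_{j\le r}z_j^{m_{ij}}$ has winding number zero along every loop. So it has a holomorphic logarithm, which we take as the $i$-th component of $f_g$.

(b) Let $j>r$. There is a point of $D$ at which $z_j$ is the only vanishing coordinate. Every $g_i$ is holomorphic there, so $a_{ij}\ge0$. For $i\le r$ the function $g_i$ is nonzero there, so $a_{ij}=0$. Thus $A_g$ is block triangular, and its upper left block is $M_g$ by the definition of $M_g$. The same applies to $g^{-1}$. So the lower right block $P$ and its inverse both have nonnegative integer entries, which makes $P$ a permutation matrix.
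\end{proof}

\noindent\textbf{Lemma \ref{glue}:}
\begin{proof}
Take a locally finite cover of the base $B$ by relatively compact open sets $U_\alpha$ over which $E$ has flat trivializations. Denote the fiber coordinates by $\zeta_\alpha:E|_{U_\alpha}\to D$. After shrinking the cover, for each $\beta$ only finitely many $g\in G$ occur as transitions $\zeta_\alpha=g\circ\zeta_\beta$. Let $C_\beta>0$ be a constant for which \eqref{tri} holds for all of them.

Choose smooth functions $\chi_\alpha:B\to[0,1]$, compactly supported in $U_\alpha$, with $\max_\alpha\chi_\alpha=1$ everywhere. Choose a smooth strictly psh exhaustion $\psi\ge0$ of $B$ such that every $\psi+C_\alpha\chi_\alpha$ is psh. Since the supports are compact and locally finite, one gets $\psi$ by composing any smooth strictly psh exhaustion with a convex function that increases fast enough. We also regard $\psi$ and $\chi_\alpha$ as functions on $E$.

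We construct continuous psh functions $\Phi_k$ on $E$ such that $\Phi_k\ge u_k\circ\zeta_\alpha$ over every $U_\alpha$. Start with $\Phi_{-1}=0$. Given $\Phi_{k-1}$, consider the continuous psh functions
$$F_\alpha=u_k\circ\zeta_\alpha+\exp\big(\Phi_{k-1}+\psi+C_\alpha\chi_\alpha\big)\qquad\text{on }E|_{U_\alpha},$$
and define $\Phi_k=\max\{F_\alpha: b\in U_\alpha\}$ on the fiber over $b$. Clearly $\Phi_k\ge u_k\circ\zeta_\alpha$.

Suppose that $b\in U_\alpha$ and $\chi_\alpha(b)=0$, and pick $\beta$ with $\chi_\beta(b)=1$. Over $b$, the inequalities \eqref{tri} and $u_{k-1}\circ\zeta_\beta\le\Phi_{k-1}$ give
$$F_\beta-F_\alpha\ \ge\ -C_\beta e^{\Phi_{k-1}}+(e^{C_\beta}-1)\,e^{\Phi_{k-1}+\psi}\ \ge\ 0 .$$
So the terms with $\chi_\alpha(b)=0$ can be omitted from the maximum. Now any $b_0\in B$ has a neighborhood that lies in each $U_\alpha$ containing $b_0$ and misses $\supp\chi_\alpha$ for every other $\alpha$. Over this neighborhood, $\Phi_k$ is the maximum of the fixed finite family $\{F_\alpha: b_0\in U_\alpha\}$. Hence $\Phi_k$ is continuous and psh, which completes the induction.

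Locally, $\Phi_r+\psi$ is a finite maximum of functions, each of which is the sum of $u_r\circ\zeta_\alpha+\psi$ and a psh function. So it is strictly psh. Its sublevel set $\{\Phi_r+\psi\le c\}$ lies over the compact set $\{\psi\le c\}$, and is therefore covered by finitely many of the compact sets $\supp\chi_\alpha\times\{u_r\le c\}$. So it is an exhaustion, and $E$ is Stein by (D).
\end{proof}

\noindent\textbf{Corollary \ref{explicit}:}
\begin{proof}
None of the spectra listed is contained in $S^1$, so each implies $D\notin\cS$ by Theorem \ref{main}. Conversely, if $D\notin\cS$, then some $A=A_g$ has an eigenvalue outside $S^1$.

Let $n=2$. Non-real eigenvalues would have modulus $|\det A|^{1/2}=1$. So the eigenvalues are real, and $A^2$ has the required spectrum.

Let $n=3$. If the characteristic polynomial had a multiple root, all its roots would be rational, hence equal to $\pm1$. So the eigenvalues are distinct. Suppose that $A$ has a non-real eigenvalue $\lambda$. The real eigenvalue has modulus $|\lambda|^{-2}$, so $|\lambda|\ne1$. Inverting $g$ and conjugating $\lambda$ if necessary, we may assume that $|\lambda|>1$ and $\theta=\arg\lambda\in(0,\pi)$.

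Since $1$ is not an eigenvalue, $T_g$ has a fixed point $q\in\R^3$. Choose $x\in\Omega$ such that $x-q$ is not on the real eigenline. Then some coordinate of $T_g^N(x)=q+A^N(x-q)$ equals $\re(c\lambda^N)+O(1)$ as $N\to+\infty$, with $c\ne0$. The argument of $c\lambda^N$ advances by steps of length $\theta$, so it falls infinitely often in $[-\theta/2,\theta/2]$ modulo $2\pi$. Hence that coordinate is unbounded above. This is impossible, because all coordinates are less than $R$ on $\Omega$.
\end{proof}

\end{document}
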